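\documentclass[10pt]{amsart}

\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rems}{Remarks}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\form}[1]{\langle\!\langle#1\rangle\!\rangle}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Syl}{\mathrm{Syl}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\nor}{\vartriangleleft}

\begin{document}

\title{A local criterion for monomiality in groups of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ have odd order, and suppose that $G/\OO_{p',p}(G)$ has cyclic Sylow $p$-subgroups for every prime $p.$ We show that $G$ is an $M$-group if and only if certain $p$-by-cyclic subgroups of its element centralizers are $M$-groups. It follows that if $G$ is an $M$-group, then so are all its subnormal subgroups. Both results hold for a wider class, which also contains the nilpotent-by-abelian-by-supersolvable groups of odd order. The main tool is a counting formula which shows that certain sums of obstructions to extending characters are non-negative.
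\end{abstract}

\maketitle

\section{Introduction}
A character of a finite group $G$ is \emph{monomial} if it is induced from a linear character of a subgroup, and $G$ is an \emph{$M$-group} if all its irreducible characters are monomial. Two old problems about these groups are to recognize them from their subgroup structure, and to decide whether their normal subgroups are again $M$-groups. The second was raised by Dornhoff \cite{Dornhoff}. Dade \cite{Dade1973} and van der Waall \cite{Waall} found a counterexample of even order, and the question for odd order has stayed open.

Our starting point is Wilde's paper \cite{Wilde} on primitive characters of odd degree. He analyses such characters through anisotropic symplectic sections of the group, and draws consequences for monomiality. For instance, by his Corollary L, a non-linear primitive character $\theta$ of a normal subgroup of odd order cannot lie under a monomial character of a solvable group $G,$ provided $\theta$ is $G$-invariant. As he points out, the conclusion fails without invariance. This is the central difficulty in Dornhoff's problem: a non-monomial character of a normal subgroup can be concealed under monomial characters of $G,$ and a non-monomial character of $G$ must then be sought somewhere else.

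We recall what is known for $M$-groups of odd order. Isaacs \cite{Isaacs1981} proved that their subnormal subgroups have no non-linear primitive characters, and Dade \cite{Dade1981} dealt with characters of prime power degree. Parks \cite{Parks1} treated nilpotent-by-supersolvable groups, and groups with Sylow towers are studied in \cite{Gunter,CZJ}. Loukaki \cite{LoukakiThesis} answered Dornhoff's question positively for groups of order $p^aq^b.$ The recent preprint \cite{Super} proves Isaacs' stronger conjecture on supermonomiality for Fitting height at most three, and refutes it at height four. For arbitrary groups there is a criterion for monomiality \cite{Parks2}, which compares two global counts.

We give a local criterion for a class of groups that we call \emph{tame} (Theorem A), and deduce a positive answer to Dornhoff's question for this class (Theorem B). There is no bound on the Fitting height of a tame group, on the derived lengths of its Sylow subgroups, or on the number of primes $p$ for which its $p$-length exceeds one. To our knowledge, neither theorem has appeared in this generality. We do not settle Dornhoff's question for all groups of odd order, and our class does not contain every group covered by \cite{LoukakiThesis} or \cite{Super}.

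For two primes, Loukaki \cite{LoukakiExt} overcomes the difficulty described above by exchanging a character for one that extends to its inertia group. We ask for much less, namely that the obstruction to extension should vanish at a single element. A suitable character is not constructed. Its existence follows from the positivity of an average, which we prove by interpreting its terms as numbers of conjugacy classes (Theorem D).

The results are stated in Section 2. Section 3 concerns an invariant of characters of $p$-groups, and is essentially known. In Section 4 we relate this invariant to centralizers and to induction. Theorem D is proved in Section 5, and Theorems A and B in Section 6.

All groups are finite. A subscript on a group denotes a stabilizer, and $g_\pi$ is the $\pi$-part of an element $g.$ We use freely the Clifford correspondence, the facts about coprime action in \cite[Chapter 13]{Isaacs1976}, and the basic theory of special characters in \cite[Section 21]{ManzWolf}.

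\section{Statement of results}
A solvable group is \emph{$p$-supersolvable} if all its $p$-chief factors have order $p.$ For an odd prime $p,$ let $e(p)$ be the set of primes $q\neq p$ such that $p$ has even multiplicative order modulo $q.$ No member of $e(p)$ divides $p(p-1).$

\begin{defn}
Let $G$ have odd order. A \emph{$p$-base} of $G$ is a $p$-nilpotent normal subgroup $M$ such that $G/M$ is $p$-supersolvable. It is \emph{tame} if, for each $q\in e(p),$ at least one of the following holds.
\begin{enumerate}
\item[(a)] The Sylow $q$-subgroups of $G/\OO_{q',q}(G)$ are cyclic.
\item[(b)] The Sylow $p$-subgroups of $M/\OO_{q'}(M)$ have cyclic derived subgroups.
\end{enumerate}
The group $G$ is \emph{tame} if it has a tame $p$-base for each prime $p$ dividing $\abs G.$
\end{defn}

Corollary C lists some familiar kinds of tame groups. Our criterion involves the following subgroups.

\begin{defn}
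Let $M$ be a $p$-base of $G.$ A \emph{test subgroup} for $M$ is a subgroup $J\gen x,$ where for some $c\in\OO_{p'}(M),$ the group $J$ is a Sylow $p$-subgroup of $C_M(c)$ and $x$ is a $p'$-element of $C_G(c)$ normalizing $J.$
\end{defn}

\begin{thmA}
Let $G$ be a tame group of odd order, and choose a tame $p$-base $M_p$ for each prime $p$ dividing $\abs G.$ The following are equivalent.
\begin{enumerate}
\item $G$ is an $M$-group.
\item For each $p,$ every irreducible character of $G$ is induced from a character of degree prime to $p.$
\item For each $p,$ every test subgroup for $M_p$ is an $M$-group.
\end{enumerate}
The implication from (3) to (1) holds for any $p$-bases, tame or not.
\end{thmA}

\begin{proof}
See Section 6.
\end{proof}

A test subgroup is an extension of a $p$-group by a cyclic $p'$-group, and it is found without reference to any character of $G.$ Condition (3) passes to normal subgroups, which gives our second main result.

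\begin{thmB}
Every subnormal subgroup of a tame $M$-group of odd order is an $M$-group.
\end{thmB}

\begin{proof}
See Section 6.
\end{proof}

\begin{corC}
Let $G$ have odd order, and assume one of the following.
\begin{enumerate}
\item For every prime $p,$ the Sylow $p$-subgroups of $G/\OO_{p',p}(G)$ are cyclic.
\item There is $B\nor G$ such that $B'$ is nilpotent and $G/B$ is supersolvable.
\end{enumerate}
Then $G$ is tame. In particular Theorem A applies, and if $G$ is an $M$-group, then so are its subnormal subgroups.
\end{corC}

\begin{proof}
A solvable group with cyclic Sylow $p$-subgroups is $p$-supersolvable. So in case (1), $\OO_{p',p}(G)$ is a $p$-base, and (a) holds for all $q.$ In case (2), let $M/B'$ be the Sylow $p$-subgroup of $B/B'.$ Then $\OO_{p'}(B')$ is a normal $p$-complement in $M,$ and $G/M$ is $p$-supersolvable. If $P\in\Syl_p(M)$ and $q\neq p,$ then $P'\subseteq\OO_p(B')\subseteq\OO_{q'}(M),$ so (b) holds.
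\end{proof}

To state the counting formula, let $Y\nor H,$ let $a,b\in H$ satisfy $[a,b]\in Y,$ and let $\theta\in\Irr(Y)$ be fixed by $a$ and $b.$ If $\tilde\theta$ extends $\theta$ to $Y\gen a,$ then $\tilde\theta^b=\lambda\tilde\theta$ for a unique linear character $\lambda$ of $Y\gen a/Y.$ We put $\form{a,b}_\theta=\lambda(a).$ This is the form studied in \cite[Section 2]{Isaacs1973}. It depends only on $\theta$ and the cosets $Ya$ and $Yb,$ it is multiplicative in each variable, and $\form{a,a}_\theta=1.$ By a \emph{$Y$-class} we mean an orbit of $Y$ acting by conjugation.

\begin{thmD}
Let $H$ be solvable, with normal subgroups $Y\subseteq W$ such that $Y$ is a $p'$-group and $W/Y$ is a $p$-group. Let $a,b\in H,$ where $a$ is a $p'$-element and $[a,b]\in Y.$ Assume that $a_q$ centralizes $W/Y\OO_{q'}(W)$ for every prime $q.$ Then
$$\sum_\theta\form{a,b}_\theta,$$
taken over those $\theta\in\Irr(Y)$ which are fixed by $a$ and $b$ and have $W_\theta=Y,$ equals the number of $b$-stable $Y$-classes in $Ya$ whose elements normalize no non-trivial $p$-subgroup of $W.$ In particular, it is a non-negative integer.
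\end{thmD}

\begin{proof}
See Section 5.
\end{proof}

\begin{rems}
1. It is not enough to take $c=1$ in the definition of a test subgroup. Let $E$ be extraspecial of order $5^3$ and exponent $5,$ and let $x$ be an automorphism of order $3$ centralizing $Z(E).$ Let $x$ act diagonally on the central product $P$ of two copies of $E.$ By Section 3, $P\gen x$ is an $M$-group but $E\gen x$ is not. Let $X$ be the permutation module over $\mathbb F_3$ on the cosets of $E\gen x$ in $P\gen x,$ and put $G=X\rtimes P\gen x.$ This group satisfies (1) of Corollary C. If $c\in X$ is the basis vector belonging to the coset $E\gen x,$ then $E\gen x$ is a test subgroup for the $5$-base $XP.$ Hence $G$ is not an $M$-group, although $G/X$ is.

2. In the proof of Theorem A, conditions (a) and (b) are used only in Proposition \ref{regular}, to arrange the hypothesis of Theorem D.
\end{rems}

\section{Invariant characters of $p$-groups}
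In this section, $p$ is an odd prime. Let $K$ be a group of odd order. A \emph{symplectic $K$-module} is a finite abelian $p$-group $V$ with a $K$-action and a non-degenerate, $K$-invariant, alternating pairing into $\mathbb C^\times.$ It is \emph{hyperbolic} if it has a submodule $U=U^\perp,$ and \emph{anisotropic} if it has no non-zero isotropic submodule. If $U$ is a maximal isotropic submodule, then $U^\perp/U$ is anisotropic. An anisotropic module is elementary abelian, since if $V$ has exponent $p^n>p$ then $p^{n-1}V$ is isotropic. We quote three results.

\begin{thm}\label{symp}
Let $V$ be an elementary abelian symplectic $K$-module.
\begin{enumerate}
\item \emph{(Dade \cite{Dade1981})} If $V$ is anisotropic, it is a direct sum of pairwise non-isomorphic, non-trivial, self-dual simple modules.
\item \emph{(Dade \cite{Dade1981})} If $V$ is hyperbolic for a subgroup of $p$-power index in $K,$ then it is hyperbolic for $K.$
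\item \emph{(Loukaki \cite[Theorem A]{LoukakiHyp})} If $V$ is hyperbolic for every cyclic subgroup of $K,$ then it is hyperbolic for $K.$
\end{enumerate}
\end{thm}

For the rest of the section, $K$ is also a $p'$-group. Let $d_K(V)$ be the set of isomorphism types of non-trivial self-dual simple $\mathbb F_pK$-modules that occur an odd number of times as composition factors of $V.$ If $U$ is an isotropic submodule, then $V/U^\perp$ is dual to $U,$ and so
\begin{equation}\label{reduce}
d_K(U^\perp/U)=d_K(V).
\end{equation}
By Theorem \ref{symp}(1), $V$ is hyperbolic if and only if $d_K(V)$ is empty.

Let $K$ act on a $p$-group $P,$ and let $\alpha\in\Irr(P)$ be $K$-invariant. A \emph{$K$-source} of $\alpha$ is a $K$-invariant pair $(H,\beta),$ with $H\subseteq P$ and $\beta\in\Irr(H),$ such that $\beta^P=\alpha$ and $V(\beta)=H/Z(\beta)$ is abelian. Commutators make $V(\beta)$ a symplectic $K$-module of order $\beta(1)^2.$ Note that if $\beta$ restricts irreducibly to a $K$-invariant subgroup $H_1,$ then $V(\beta\vert_{H_1})$ embeds in $V(\beta)$ and has the same order, so the two are isomorphic.

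The next lemma is a form of the invariance of linear limits, due to Dade and Loukaki (see \cite{DadeLoukaki} and \cite[Section 10]{LoukakiThesis}). We include the short proof.

\begin{lem}\label{source}
The character $\alpha$ has a $K$-source $(H,\beta),$ and $d_K(V(\beta))$ is the same for all $K$-sources.
\end{lem}

\begin{proof}
We use induction on $\abs P,$ and may assume that $\alpha$ is faithful. Suppose first that every $K$-invariant abelian normal subgroup of $P$ is central. Then $P$ has class at most two, so $(P,\alpha)$ is a $K$-source. If $(H,\beta)$ is any $K$-source, then $Z(P)\subseteq H,$ and $U=Z(\beta)/Z(P)$ is the radical of $H/Z(P)$ in $V(\alpha).$ Comparing degrees gives $\abs U=\abs{P:H}.$ Hence $H/Z(P)=U^\perp,$ and \eqref{reduce} applies.

Now let $A$ be a non-central $K$-invariant abelian normal subgroup, and fix a $K$-invariant constituent $\lambda$ of $\alpha\vert_A.$ Then $P_\lambda\neq P,$ and each $K$-source of the Clifford correspondent $\alpha_\lambda$ is one of $\alpha.$ It suffices to turn an arbitrary $K$-source $(H,\beta)$ of $\alpha$ into one of $\alpha_\lambda$ without changing $d_K(V(\beta)).$

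The image $U$ of $A\cap H$ in $V(\beta)$ is isotropic. Passing to the Clifford correspondent of $\beta$ over a $K$-invariant constituent $\mu$ of $\beta\vert_{A\cap H}$ replaces $V(\beta)$ by $U^\perp/U.$ So we may assume that $\beta\vert_{A\cap H}=\beta(1)\mu.$ The irreducible character $\beta^{HA}$ now restricts to $\beta(1)\mu^A$ on $A.$ This has a $K$-invariant constituent, which after conjugating $(H,\beta)$ by an element of $C_P(K)$ we may take to be $\lambda.$ The Clifford correspondent $\beta'\in\Irr(H_\lambda A)$ of $\beta^{HA}$ has degree $\beta(1),$ and it restricts irreducibly to $H_\lambda$ since $A\subseteq Z(\beta').$ By Frobenius reciprocity and degrees, $\beta'\vert_{H_\lambda}=\beta\vert_{H_\lambda}.$ Thus $V(\beta')\cong V(\beta),$ and $(H_\lambda A,\beta')$ is a $K$-source of $\alpha_\lambda.$
\end{proof}

We write $d_K(\alpha)$ for the set in Lemma \ref{source}. We call $\alpha$ \emph{$K$-monomial} if it is induced from a $K$-invariant linear character of a $K$-invariant subgroup. When $K=\gen x,$ we say \emph{$x$-monomial}.

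\begin{lem}\label{dlem}
With this notation, the following hold.
\begin{enumerate}
\item $\alpha$ is $K$-monomial if and only if $d_K(\alpha)$ is empty.
\item If $L\subseteq K$ and $V$ is the direct sum of the members of $d_K(\alpha),$ then $d_L(\alpha)=d_L(V).$
\item If $\alpha$ is not $K$-monomial, then it is not $x$-monomial for some $e(p)$-element $x\in K.$
\item Let $P_1\subseteq P$ and $\alpha_1\in\Irr(P_1)$ be $K$-invariant. If $\alpha=\alpha_1^P$ or $\alpha\vert_{P_1}=\alpha_1,$ then $d_K(\alpha)=d_K(\alpha_1).$
\item Let $P_1\nor P$ and $\alpha_1\in\Irr(P_1)$ be $K$-invariant, with $\alpha$ lying over $\alpha_1.$ A module belonging to just one of $d_K(\alpha)$ and $d_K(\alpha_1)$ is a $K$-composition factor of $P/P_1.$
\end{enumerate}
\end{lem}

\begin{proof}
Let $(H,\beta)$ be a $K$-source with $\abs H$ minimal. Then $V(\beta)$ is anisotropic, for otherwise we could pass to a Clifford correspondent over the pre-image of an isotropic submodule. By Theorem \ref{symp}(1), $V(\beta)$ is the module $V$ of (2). This gives (1) and (2).

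For (3), Theorem \ref{symp}(3) lets us assume that $K=\gen x.$ If $x$ acts with order $n$ on a self-dual simple module, then $-1$ is a power of $p$ modulo $n,$ and so every prime divisor of $n$ lies in $e(p).$ Hence $x$ and its $e(p)$-part act in the same way on $V,$ and (3) follows from (2).

The first case of (4) is clear. In the second, $(H\cap P_1,\beta\vert_{H\cap P_1})$ is a $K$-source of $\alpha_1$ with the same module.

We prove (5) by induction on $\abs P.$ By (4) we may assume that $\alpha_1$ is $P$-invariant, and then that $\alpha$ is faithful. If $P_1$ contains a non-central $K$-invariant abelian normal subgroup of $P,$ we pass to the Clifford correspondents of $\alpha$ and $\alpha_1$ over a $K$-invariant constituent, and use (4) and induction. Otherwise $Z=Z(P_1)$ is cyclic and central in $P,$ the group $V_1=P_1/Z$ is abelian, and $V_1$ is anisotropic for $P\rtimes K.$ Since $[V_1,P]\cap C_{V_1}(P)$ is isotropic, it is zero, and so $P$ centralizes $V_1.$ Every homomorphism $V_1\rightarrow Z$ is given by commutation with an element of $P_1,$ whence $P=P_1C$ with $C=C_P(P_1).$ Thus $\alpha$ is the central product of $\alpha_1$ and a $K$-invariant $\gamma\in\Irr(C).$ A $K$-source $(H_2,\beta_2)$ of $\gamma$ yields a $K$-source of $\alpha$ on $P_1H_2,$ with module $V_1\oplus V(\beta_2).$ As $V(\beta_2)$ is a section of $C/Z\cong P/P_1,$ we are done.
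\end{proof}

\begin{lem}\label{cyclic}
Let $G=P\rtimes\gen x,$ where $x$ is a $p'$-element of odd order. Then $G$ is an $M$-group if and only if every $\alpha\in\Irr(P)$ is $K$-monomial, where $K$ is the stabilizer of $\alpha$ in $\gen x.$
\end{lem}

\begin{proof}
The members of $\Irr(G\vert\alpha)$ are induced from the extensions of $\alpha$ to $PK.$ If $\alpha=\lambda^P$ with $(H,\lambda)$ linear and $K$-invariant, then these extensions are induced from the extensions of $\lambda$ to $HK.$ Conversely, suppose that $\lambda^G\in\Irr(G\vert\alpha),$ with $\lambda$ a linear character of $L.$ Comparing $p'$-parts of degrees gives $LP=PK.$ The character $\lambda^{PK}$ has $p$-power degree, so it restricts irreducibly to $P.$ After conjugation, this restriction is $\alpha$ and $K\subseteq L.$ Then $\alpha=(\lambda\vert_{L\cap P})^P$ is $K$-monomial.
\end{proof}

\section{Properties of $p$-bases}
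Throughout this section, $G$ has odd order, $M$ is a $p$-base of $G,$ and $X=\OO_{p'}(M).$ If $X_1\nor G$ is contained in $X$ and $\theta\in\Irr(X_1),$ we put $P(\theta)=M_\theta/X_\theta.$ This is a $p$-group on which $G_\theta$ acts. We first translate condition (3) of Theorem A into characters. The trace argument below is familiar from the theory of blocks of defect zero (compare \cite{Tsushima}).

\begin{prop}\label{translate}
The following are equivalent.
\begin{enumerate}
\item Every test subgroup for $M$ is an $M$-group.
\item For all $X_1$ and $\theta$ as above and all $p'$-subgroups $K\subseteq G_\theta,$ every $K$-invariant member of $\Irr(P(\theta))$ is $K$-monomial.
\item Statement (2) holds when $X_1=X$ and $K$ is cyclic.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $X_1,$ a $p$-subgroup $J\subseteq M,$ and a $p'$-element $x\in N_G(J).$ Put $N=N_M(J).$ We claim that the following two assertions are equivalent.
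\begin{enumerate}
\item[(i)] Some element of $Nx$ fixes a character $\theta\in\Irr(X_1)$ with $J\in\Syl_p(M_\theta).$
\item[(ii)] Some element of $Nx$ centralizes an element $c\in X_1$ with $J\in\Syl_p(C_M(c)).$
\end{enumerate}
Let $C=C_{X_1}(J).$ Recall that $J$ is a Sylow subgroup of a group $R\supseteq J$ exactly when $N_R(J)/J$ is a $p'$-group. So by the Glauberman correspondence, (i) says that $N/J$ has an $x$-stable orbit on $\Irr(C)$ whose point stabilizers are $p'$-groups. Assertion (ii) says the same of the action on the conjugacy classes of $C.$

Let $k$ be algebraically closed of characteristic $p.$ The primitive idempotents and the class sums are two bases of $Z(kC),$ both permuted by $N\gen x.$ For either basis, the sums over those $N/J$-orbits whose point stabilizers are $p'$-groups form a basis of the image of the operator $\sum_{n\in N/J}n.$ The Brauer character of $x$ on this image counts the $x$-stable orbits of this kind, in either basis. The claim follows.

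Now $N\gen x/C_X(J)$ has a normal Sylow $p$-subgroup $N/C_X(J),$ with a complement generated by the image of $x.$ Hence the $p'$-part of any element of $Nx$ acts on $J$ as some $N$-conjugate of $x$ does.

Assume (1). By Lemma \ref{dlem}(3), it suffices to prove (2) for $K=\gen x.$ Take $J\in\Syl_p(M_\theta),$ so that $J\cong P(\theta).$ By the Frattini argument we may change $x$ within $X_\theta x$ so that it normalizes $J.$ Then (i) holds, and (ii) provides a test subgroup $J\gen{x'}$ in which $x'$ acts as an $N$-conjugate of $x.$ Lemma \ref{cyclic} gives (2). Clearly (2) implies (3). Finally, assume (3) and let $J\gen{x_0}$ be a test subgroup. For each $x\in\gen{x_0},$ assertion (ii) holds with $X_1=X,$ and so (i) holds. Thus the $x$-invariant members of $\Irr(J)$ are $x$-monomial, and Lemma \ref{cyclic} gives (1).
\end{proof}

For $\theta\in\Irr(X),$ let $\hat\theta$ be the canonical extension of $\theta$ to $M_\theta.$ We use the same symbol for its restrictions. For $X\subseteq R\subseteq M_\theta,$ the members of $\Irr(R\vert\theta)$ are the characters $\hat\theta\alpha$ with $\alpha\in\Irr(R/X).$

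We need to follow $d_K$ through an induction. For this we use the following part of \cite[Theorem 9.1]{Isaacs1973}. Let $R_2/R$ be an abelian normal section of a group $H$ of odd order, and let $\varphi\in\Irr(R)$ be $H$-invariant and fully ramified in $R_2.$ Then there are a complement $U/R$ to $R_2/R$ in $H/R$ and a character $\Psi$ of $U,$ with $\abs{\Psi(u)}^2=\abs{C_{R_2/R}(u)},$ such that each member of $\Irr(H\vert\varphi)$ restricts on $U$ to $\Psi\xi$ for some $\xi\in\Irr(U).$

\begin{prop}\label{induce}
Let $T\subseteq G$ and $\psi=\beta\delta\in\Irr(T),$ where $\beta$ is $p$-special and $\delta$ is $p'$-special, and suppose that $\psi^G$ is irreducible. Regard $\beta$ as a character of $TX/X,$ and put $R=TX\cap M.$ Let $\theta\in\Irr(X)$ lie under $\psi^{TX},$ let $L=(TX)_\theta,$ and let $\gamma\in\Irr(L\vert\theta)$ be the Clifford correspondent of $\psi^{TX}.$
\begin{enumerate}
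\item $\abs{TX:L}$ is prime to $p,$ we have $L\cap M=R,$ and $\gamma\vert_R$ is a multiple of $\hat\theta\beta\vert_R.$
\item Let $K\subseteq L$ be a $p'$-subgroup which fixes an irreducible constituent $\alpha_1$ of $\beta\vert_{R/X}.$ Then some $K$-invariant $\alpha\in\Irr(P(\theta))$ lies over $\alpha_1$ and has $d_K(\alpha)=d_K(\alpha_1).$
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $\psi^{TX}=\beta\cdot\delta^{TX},$ so $\delta^{TX}$ is an irreducible character of $p'$-degree lying over $\theta.$ Hence $\abs{TX:L}$ is prime to $p,$ and $L/X$ contains the normal $p$-subgroup $R/X.$ Also $\gamma=\beta\vert_L\,\varepsilon,$ where $\varepsilon$ is the Clifford correspondent of $\delta^{TX}.$ The constituents of $\varepsilon\vert_R$ have the form $\hat\theta\lambda,$ where $\lambda$ runs over an $L$-orbit of linear characters of $R/X.$ The Galois automorphism which fixes $p'$-roots of unity and inverts $p$-power roots of unity fixes $\delta,$ $\varepsilon$ and $\hat\theta.$ So the orbit is closed under inversion. It has odd length, and therefore consists of the trivial character.

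(2) We use only the following facts: $XK\subseteq L\subseteq G_\theta,$ $R=L\cap M,$ the character $\gamma\in\Irr(L)$ lies over the $K$-invariant character $\varphi=\hat\theta\alpha_1$ of $R,$ and $\gamma^{LM_\theta}$ is irreducible. We argue by induction on $\abs{M_\theta:R},$ and may assume that this index exceeds one. Replacing $L$ by $L_\varphi$ and $\gamma$ by its Clifford correspondent, we may assume that $\varphi$ is $L$-invariant.

Let $V=R_2/R$ be a minimal non-trivial $L$-invariant subgroup of $N_{M_\theta}(R)/R.$ It is an abelian chief factor of $L_2=LR_2.$ Hence $\varphi^{R_2}$ is irreducible, or $\varphi$ extends to $R_2,$ or $\varphi$ is fully ramified in $R_2$ (\cite[Problem 6.12]{Isaacs1976}). In the first two cases, choose a $K$-invariant $\alpha_2\in\Irr(R_2/X)$ over $\alpha_1.$ Then $d_K(\alpha_2)=d_K(\alpha_1)$ by Lemma \ref{dlem}(4), the character $\gamma^{L_2}$ lies over $\hat\theta\alpha_2,$ and induction applies.

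It remains to exclude the third case, in which $\abs V\geq p^2.$ The group $L/R$ is $p$-supersolvable. Modulo $\OO_{p'}(L/R),$ it is therefore an extension of a $p$-group by an abelian group of exponent dividing $p-1,$ and all simple modules for such a group over $\mathbb F_p$ have dimension one. So $\OO_{p'}(L/R)$ acts non-trivially, and hence without non-zero fixed points, on $V.$ It follows that every complement to $V$ in $L_2/R$ is conjugate to $L/R.$ By the theorem quoted above, $\gamma^{L_2}\vert_L=\Psi\xi$ with $\xi$ irreducible and $\Psi(1)^2=\abs V.$ Then $\xi(1)=\Psi(1)\gamma(1)$ and $[\xi,\bar\Psi\gamma]=[\gamma^{L_2}\vert_L,\gamma]\neq0.$ Thus $\xi=\bar\Psi\gamma,$ and $\Psi$ is irreducible. But $[\Psi,\Psi]$ is the number of orbits of $L$ on $V,$ which is at least two.
\end{proof}

The next result says when a failure of $x$-monomiality cannot be concealed.

\begin{prop}\label{visible}
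Let $\theta\in\Irr(X)$ and $\alpha\in\Irr(P(\theta)),$ and let $I$ be the stabilizer of $\alpha$ in $G_\theta.$ Let $x\in I$ be a $p'$-element, and suppose that $\rho\in\Irr(I\vert\hat\theta\alpha)$ is not identically zero on $M_\theta x.$ If the irreducible character $\rho^G$ is induced from a character of $p'$-degree, then $\alpha$ is $x$-monomial.
\end{prop}

\begin{proof}
Write $\rho^G=\psi^G$ with $\psi\in\Irr(T)$ primitive of $p'$-degree. Then $\psi=\beta\delta$ as in Proposition \ref{induce}, with $\beta$ linear. After conjugating $(T,\psi),$ we may assume that $\theta$ lies under $\psi^{TX},$ and we adopt the notation of that proposition. We have $\gamma^{G_\theta}=\rho^{G_\theta}.$ After a further conjugation in $G_\theta,$ the character $\xi=\gamma^{LM_\theta}$ lies over $\hat\theta\alpha.$ The Clifford correspondent of $\xi$ over $\hat\theta\alpha$ then induces $\rho$ from $L_\alpha M_\theta.$ By the hypothesis on $\rho,$ an $I$-conjugate of $x$ lies in $L_\alpha M_\theta.$ Since $L_\alpha$ has $p$-power index in this group, we may assume that $x$ lies in a Hall $p'$-subgroup $K$ of $L_\alpha.$

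Put $\alpha_1=\beta\vert_{R/X}.$ Then $\xi\vert_{M_\theta}$ is a multiple of $\hat\theta\cdot\alpha_1^{P(\theta)}.$ So the constituents of $\alpha_1^{P(\theta)}$ form one $L$-orbit and have equal multiplicities, and the length of the orbit is a power of $p.$ Hence $K$ is a Hall $p'$-subgroup of $L.$ As $\alpha_1$ is linear, Proposition \ref{induce}(2) gives $t\in L$ such that $\alpha^t$ is $K$-invariant and $K$-monomial. Both $K$ and $K^t$ are Hall $p'$-subgroups of the stabilizer of $\alpha^t$ in $L,$ so we may choose $t$ to normalize $K.$ Then $\alpha$ is $K$-monomial, and hence $x$-monomial.
\end{proof}

In the other direction, we have the following.

\begin{lem}\label{monomial}
Let $H$ have odd order, and let $Q$ be a normal $p$-subgroup with $H/Q$ $p$-supersolvable. Let $\beta\in\Irr(H)$ have $p$-power degree. Suppose that an irreducible constituent $\alpha$ of $\beta\vert_Q$ is $K$-invariant and $K$-monomial for a Hall $p'$-subgroup $K$ of $H.$ Then $\beta$ is monomial.
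\end{lem}

\begin{proof}
By induction on $\abs H,$ we may assume that $\alpha$ is $H$-invariant and $\beta$ is faithful. If $Q$ contains a non-central abelian normal subgroup of $H,$ we pass to the Clifford correspondents of $\beta$ and $\alpha$ over a $K$-invariant constituent, and use Lemma \ref{dlem}(1), (4) and induction. Otherwise $Z(Q)\subseteq Z(H),$ and $Q/Z(Q)=V(\alpha)$ is an anisotropic $H$-module. It is hyperbolic for $K,$ so it is zero by Theorem \ref{symp}(2). Thus $Q$ is central and $H$ is $p$-supersolvable.

Now a $p$-supersolvable group with a faithful primitive character of $p$-power degree has central $\OO_{p'},$ and so is supersolvable. The character is therefore linear. Applying this to a primitive character inducing $\beta$ completes the proof.
\end{proof}

\section{Proof of Theorem D}
We need two known facts about the form $\form{a,b}_\theta.$ Let $Y\nor H$ and $[a,b]\in Y.$ Consider the space of functions on $Ya$ which are constant on $Y$-classes. One basis is obtained by choosing an extension to $Y\gen a$ of each $a$-invariant $\theta\in\Irr(Y),$ and restricting it to $Ya.$ Another consists of the characteristic functions of the $Y$-classes. Computing the trace of $b$ in both bases, as in Gallagher's work \cite{Gallagher}, gives
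\begin{equation}\label{trace}
\sum_{\theta=\theta^a=\theta^b}\form{a,b}_\theta=\text{the number of $b$-stable $Y$-classes in $Ya.$}
\end{equation}

Next, suppose that $Y$ is a $p'$-group, $E$ is a $p$-subgroup with $YE\nor H,$ and $\theta\in\Irr(Y)$ is $H$-invariant. Let $\theta^*\in\Irr(C_Y(E))$ be its Glauberman correspondent. By a theorem of Dade \cite{Dade1980} (see also \cite{Turull}), $\theta$ and $\theta^*$ determine the same element of $H^2(H/Y,\mathbb C^\times),$ where $H/Y$ is identified with $N_H(E)/C_Y(E).$ The form depends only on this element. So for $a,b\in N_H(E)$ commuting modulo $Y,$
\begin{equation}\label{dade}
\form{a,b}_\theta=\form{a,b}_{\theta^*}.
\end{equation}

We also need to extend two standard facts about coprime action.

\begin{lem}\label{coprime}
Let $\gen a$ act on a solvable group $W,$ and suppose that $[W,a_q]$ is a $q'$-group for every prime $q.$
\begin{enumerate}
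\item If $W\rtimes\gen a$ acts on a set on which $W$ is transitive, then any two fixed points of $a$ lie in one orbit of $C_W(a).$
\item If $a$ is a $p'$-element, then it normalizes a Sylow $p$-subgroup of $W.$
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $q$ divide the order of $a.$ Since $a_q$ acts coprimely on $[W,a_q]$ and trivially on the quotient, $W=C_W(a_q)[W,a_q].$ Given two fixed points of $a_q,$ we can therefore move the first by $C_W(a_q)$ into the $[W,a_q]$-orbit of the second. By Glauberman's lemma, the two are then conjugate under $C_W(a_q).$ Now replace $W$ by $C_W(a_q),$ the set by the fixed points of $a_q,$ and $a$ by $a_{q'},$ and use induction.

(2) Let $B$ be a minimal $a$-invariant normal subgroup of $W.$ By induction applied to $W/B,$ we may assume that $W/B$ is a $p$-group and $B$ is a $q$-group with $q\neq p.$ Then $a_{q'}$ acts coprimely on $W,$ so it normalizes some $P\in\Syl_p(W).$ The normal $q'$-subgroup $[W,a_q]$ lies in $P,$ so $a_q$ also normalizes $P.$
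\end{proof}

\begin{proof}[Proof of Theorem D]
Let $D\in\Syl_p(W),$ and identify $D$ with $W/Y.$ By the Frattini argument, we may change $a$ and $b$ within their cosets of $Y$ so that they normalize $D.$ Let $\mathcal L$ be the set of $\gen{a,b}$-invariant subgroups of $D.$ If $\theta$ is fixed by $a$ and $b,$ then $D_\theta\in\mathcal L.$ For $E\in\mathcal L,$ let $f(E)$ be the sum of $\form{a,b}_\theta$ over those $\theta$ which have $D_\theta=E.$ We have to evaluate $f(1).$ By \eqref{dade}, and \eqref{trace} applied to $C_Y(E),$
\begin{equation}\label{upper}
\sum_{E\subseteq E'\in\mathcal L}f(E')=\text{the number of $b$-stable $C_Y(E)$-classes in $C_Y(E)a.$}
\end{equation}
Note that $C_Y(E)a$ is the set of elements of $Ya$ which normalize $E.$

Let $s\in Ya,$ and let $W(s)$ be the subgroup generated by all the $s$-invariant $p$-subgroups of $W.$ If $F$ is one of these and $q\neq p,$ then $[F,s_q]$ is a $p$-subgroup of $Y\OO_{q'}(W),$ and so lies in $\OO_{q'}(W).$ Hence $[W(s),s_q]\subseteq\OO_{q'}(W),$ and Lemma \ref{coprime} applies to the action of $s$ on $W(s)$ and on its invariant subgroups. Let $E(s)\subseteq D$ be the image of $W(s)$ in $W/Y.$ It depends only on the $Y$-class of $s,$ and it belongs to $\mathcal L$ if that class is $b$-stable.

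Let $E\in\mathcal L.$ We claim that the $Y$-class of $s$ meets $C_Y(E)a$ if and only if $E\subseteq E(s),$ and that the intersection is then a single $C_Y(E)$-class. If $s$ normalizes a $Y$-conjugate of $E,$ then certainly $E\subseteq E(s).$ Conversely, by Lemma \ref{coprime}(2), $s$ normalizes a Sylow $p$-subgroup of $W(s),$ and this subgroup maps isomorphically onto $E(s).$ If $E\subseteq E(s),$ then the pre-image of $E$ in it is an $s$-invariant $Y$-conjugate of $E.$

For the last part of the claim, suppose that $s$ and $s^u$ both normalize $E,$ where $u\in Y.$ Then $E$ and $E^{u^{-1}}$ are $s$-invariant Sylow $p$-subgroups of $W(s)\cap YE.$ The group $W(s)\cap Y$ is transitive on the Sylow $p$-subgroups of this group. By Lemma \ref{coprime}(1), $E^{u^{-1}}=E^c$ for some $c\in C_Y(s).$ Then $cu\in N_Y(E)=C_Y(E)$ and $s^{cu}=s^u,$ as claimed.

Let $g(E)$ be the number of $b$-stable $Y$-classes of elements $s\in Ya$ with $E(s)=E.$ By the claim, the right hand side of \eqref{upper} is $\sum_{E\subseteq E'\in\mathcal L}g(E').$ Downward induction on $E$ gives $f=g,$ and the equation $f(1)=g(1)$ is the theorem.
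\end{proof}

\section{Proof of Theorems A and B}
The next proposition supplies the character needed in Proposition \ref{visible}. Under condition (a) alone, Theorem D could be applied to the whole of $N_M(J)/J$ below. To allow for (b), we apply it to a smaller subgroup, and a maximal choice ensures that nothing is lost.

\begin{prop}\label{regular}
Let $G$ have odd order, and let $M$ be a tame $p$-base. If some test subgroup for $M$ is not an $M$-group, then some irreducible character of $G$ is not induced from a character of $p'$-degree.
\end{prop}

\begin{proof}
Let $X=\OO_{p'}(M),$ use bars for images in $G/X,$ and put $P=\bar M.$ Call $(\theta,\alpha,x)$ \emph{bad} if $\theta\in\Irr(X),$ $\alpha\in\Irr(P(\theta)),$ the $p'$-element $x$ fixes $\theta$ and $\alpha,$ and $\alpha$ is not $x$-monomial. Bad triples exist by Proposition \ref{translate}. Choose one with $\abs{P(\theta)}$ maximal. By Lemma \ref{dlem}(3), we may assume that $\bar x$ is an $e(p)$-element. Take $J\in\Syl_p(M_\theta),$ so that $\bar J=P(\theta).$ Changing $x$ within $Xx,$ we may assume that $x$ normalizes $J.$ Put
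$$Y=C_X(J),\qquad H=N_G(J)_\alpha,\qquad C=\{y\in H\mid [x,y]\in Y\}.$$
Let $\Theta$ be the set of $x$-invariant $\eta\in\Irr(X)$ with $P(\eta)=\bar J.$ For $y\in C,$ define
$$F(y)=\sum_{\eta\in\Theta,\ \eta^y=\eta}\form{x,y}_\eta.$$
Then $F(1)=\abs\Theta>0.$ In Steps 1--3 we fix $y\in C$ and prove that $F(y)\geq0.$

\medskip\noindent\emph{Step 1: a change of generators.}
Let $A=\gen{\bar x,\bar y},$ an abelian group, and let $A_0$ be its Hall $p'$-subgroup. Since $\alpha$ is not $A_0$-monomial, we can choose $S\in d_{A_0}(\alpha).$ Let $\pi$ be the set of primes in $e(p)$ for which condition (a) fails. For each prime $q,$ define a subgroup $B_q$ of the Sylow $q$-subgroup $A_q$ of $A$ by
$$B_q=\begin{cases}1&\text{if }q\notin e(p),\\ A_q\cap\overline{\OO_{q',q}(G)}&\text{if }q\in e(p)\setminus\pi,\\ C_{A_q}(S)&\text{if }q\in\pi.\end{cases}$$
In every case $A_q/B_q$ is cyclic: in the first because $\bar x_q=1,$ in the second by (a), and in the third because $S$ is simple and $A_0$ is abelian. So $A/B$ is cyclic, where $B=\prod_qB_q.$ The kernel of the map $\mathbb Z^2\rightarrow A/B$ given by $x$ and $y$ therefore contains a member of a basis of $\mathbb Z^2.$ Hence there are elements $a=x^iy^j$ and $b=x^ky^l,$ with $il-jk=1,$ such that $\bar a\in B.$ Then $A=\gen{\bar a,\bar b},$ the element $a$ is a $p'$-element, and $\form{a,b}_\eta=\form{x,y}_\eta$ for every $A$-invariant $\eta.$

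For $q\neq p,$ put $O_q=\overline{\OO_{q'}(M)},$ and let $P_1=\bigcap_{q\in\pi}O_q$ (so $P_1=P$ if $\pi$ is empty). Define
$$P^*=P_1C_P(\bar a_\pi).$$
For $q\in\pi,$ the group $(P/O_q)'$ is cyclic by (b). It is centralized by $\bar a_\pi,$ whose order is prime to $p(p-1).$ Thus $[P',\bar a_\pi]\subseteq P_1,$ and so $P'\subseteq P^*.$ Hence $P^*$ is an $A$-invariant normal subgroup of $P,$ and $P/P^*$ is an abelian group on which $\bar a_\pi$ has no non-trivial fixed points. Moreover
\begin{equation}\label{comm}
[P^*,\bar a_q]\subseteq O_q\quad\text{for every prime }q\neq p.
\end{equation}
For $q\notin e(p)$ this is trivial, and for $q\in\pi$ the commutator lies in $P_1.$ For the other primes it lies in $P\cap\overline{\OO_{q',q}(G)},$ which is $O_q,$ since all $p$-elements of $\OO_{q',q}(G)X$ belong to $\OO_{q'}(G).$

\medskip\noindent\emph{Step 2: if $\eta\in\Irr(X)$ is invariant under $A$ and $J,$ and $P(\eta)\cap P^*\subseteq\bar J,$ then $\eta\in\Theta.$}
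Indeed, $\bar J$ contains $P(\eta)',$ so it is normal in $P(\eta),$ and $P(\eta)/\bar J$ is an $A$-section of $P/P^*.$ Since $\bar a_\pi$ centralizes $S,$ the module $S$ is not a composition factor of this section. Choose an $A_0$-invariant $\alpha'\in\Irr(P(\eta))$ over $\alpha.$ By Lemma \ref{dlem}(5), $S\in d_{A_0}(\alpha').$ So by Lemma \ref{dlem}(3), there is a bad triple $(\eta,\alpha',x').$ Maximality gives $P(\eta)=\bar J.$

\medskip\noindent\emph{Step 3: $F(y)\geq0.$}
We have $N_M(J)/Y\cong N_P(\bar J).$ Let $W$ be the pre-image in $N_M(J)$ of $N_{P^*\bar J}(\bar J).$ It contains $Y\times J$ and is normalized by $a$ and $b.$ Let $\eta\in\Irr(X)$ be invariant under $A$ and $J,$ with Glauberman correspondent $\eta^*\in\Irr(Y).$ By Step 2, $\eta\in\Theta$ if and only if $P(\eta)\cap P^*\bar J=\bar J.$ Since normalizers grow in $p$-groups, this holds if and only if $W_{\eta^*}=YJ.$ So by \eqref{dade}, $F(y)$ is the sum in Theorem D for the group $W\gen{a,b}/J$ and its normal subgroups $YJ/J\cong Y$ and $W/J.$

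We check the hypothesis of that theorem. Let $q\neq p$ and $O=\OO_{q'}(M),$ and put $Z=J(O\cap N_M(J)),$ a normal $q'$-subgroup of $N_M(J).$ By coprime action, the normalizer of $JO/O$ in $XJO/O$ is $YJO/O.$ Hence $N_M(J)\cap XJO=YZ.$ By \eqref{comm}, $[W,a_q]\subseteq W\cap YZ=Y(W\cap Z).$ Theorem D therefore applies, and $F(y)\geq0.$

\medskip\noindent\emph{Step 4: conclusion.}
We now have
$$0<\sum_{y\in C}F(y)=\sum_{\eta\in\Theta}\ \sum_{y\in C_\eta}\form{x,y}_\eta.$$
For each $\eta,$ the function $y\mapsto\form{x,y}_\eta$ is a linear character of $C_\eta.$ So this character is trivial for some $\eta\in\Theta,$ which we fix. Then $M_\eta=XJ,$ and the stabilizer of $\alpha$ in $G_\eta$ is $I=XH_\eta.$

Let $\tilde\eta$ extend $\hat\eta$ to $XJ\gen x.$ Among such extensions it is determined by its restriction to $X\gen x,$ so it is $C_\eta$-invariant. The canonical extension $\tilde\alpha$ of $\alpha$ to $\bar J\gen{\bar x}$ is also $C_\eta$-invariant. Since $\bar x$ acts coprimely on $\bar J,$ the elements of $I$ which centralize $x$ modulo $XJ$ are those of $XJC_\eta.$ Consequently the restriction of $\tilde\eta\tilde\alpha$ to the coset $XJx$ extends to a class function of $I$ supported on the conjugates of that coset. This class function is non-zero, and it is a linear combination of members of $\Irr(I\vert\hat\eta\alpha).$ So some $\rho\in\Irr(I\vert\hat\eta\alpha)$ is not identically zero on $XJx.$ As $\alpha$ is not $x$-monomial, Proposition \ref{visible} shows that $\rho^G$ is the required character.
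\end{proof}

\begin{proof}[Proof of Theorem A]
Clearly (1) implies (2), and (2) implies (3) by Proposition \ref{regular}. Assume (3), with no assumption of tameness, and let $\chi\in\Irr(G).$

Fix a chief series $1=N_0\subset\dots\subset N_m=G.$ Starting with $G_0=G$ and $\chi_0=\chi,$ choose an irreducible constituent $\psi_i$ of $\chi_{i-1}$ on $G_{i-1}\cap N_i,$ let $G_i$ be its stabilizer in $G_{i-1},$ and let $\chi_i\in\Irr(G_i\vert\psi_i)$ be the Clifford correspondent of $\chi_{i-1}.$ Put $T=G_m$ and $\psi=\chi_m,$ and let $\psi_0$ be the trivial character of $N_0.$ Then $\psi^G=\chi,$ we have $T\cap N_i=G_i\cap N_i=G_{i-1}\cap N_i,$ and $\psi\vert_{T\cap N_i}$ is a multiple of $\psi_i.$ Since $\psi$ is homogeneous on every term of this series, it is a product of $p$-special characters, one for each prime $p$ (\cite[Section 21]{ManzWolf}). A product of monomial characters of pairwise coprime degrees is monomial, by Mackey's formula. So we fix $p,$ and it suffices to prove that the $p$-special factor $\beta$ of $\psi$ is monomial.

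Write $M=M_p$ and $X=\OO_{p'}(M),$ and regard $\beta$ as a character of $TX/X.$ Put $Q_i=(T\cap M\cap N_i)X/X.$ As $\beta(1)$ is a power of $p,$ some Hall $p'$-subgroup $K$ of $T$ fixes an irreducible constituent $\alpha_m$ of $\beta\vert_{Q_m}.$ Working downwards, choose $K$-invariant characters $\alpha_i\in\Irr(Q_i),$ each lying under the next. We shall prove by induction on $i$ that
\begin{equation}\label{pure}
K\cap N_i\text{ acts trivially on every member of }d_K(\alpha_i).
\end{equation}
For $i=m$ this says that $d_K(\alpha_m)$ is empty. Lemma \ref{monomial}, applied to $TX/X$ and $Q_m,$ then completes the proof.

There is nothing to prove for $i=0.$ Assume \eqref{pure} for some $i<m.$ If $N_{i+1}/N_i$ is a $p$-group, then $K\cap N_{i+1}=K\cap N_i,$ and this group centralizes $Q_{i+1}/Q_i.$ So \eqref{pure} holds for $i+1$ by Lemma \ref{dlem}(5).

Suppose then that $N_{i+1}/N_i$ is a $p'$-group, so that $Q_{i+1}=Q_i$ and $\alpha_{i+1}=\alpha_i.$ Put
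$$N=N_i,\qquad M_1=M\cap N,\qquad X_1=X\cap N,\qquad T_1=(T\cap N)K.$$
Then $M_1$ is a $p$-base of $NK.$ Choose $\psi'\in\Irr(T_1\vert\psi_i).$ Since $G_i\cap NK=T_1,$ the Clifford correspondences for $\psi_i,\dots,\psi_1$ show that $(\psi')^{NK}$ is irreducible, and likewise that $\psi_i^N$ is irreducible. As with $\psi,$ we can write $\psi'$ as the product of a $p$-special character $\beta'$ and a $p'$-special character. On $T\cap N,$ both $\beta$ and $\beta'$ are multiples of the $p$-special factor of $\psi_i.$ So, identifying $Q_i$ with $(T\cap M_1)X_1/X_1,$ we find that $\alpha_i$ lies under $\beta'.$

We apply Proposition \ref{induce} to $NK,$ $M_1,$ $T_1$ and $\psi'.$ The characters of $X_1$ under $(\psi')^{T_1X_1}$ are those under the irreducible character $\psi_i^{(T\cap N)X_1}.$ They therefore form one orbit under $T\cap N,$ and by Proposition \ref{induce}(1) this orbit has $p'$-length. Hence $K\cap N$ is transitive on it. If $\theta$ is one of its members, then
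\begin{equation}\label{frattini}
K=K_\theta(K\cap N).
\end{equation}
By Proposition \ref{induce}(2), there is a $K_\theta$-invariant irreducible character $\alpha$ of $J_1=(M_1)_\theta/X_1$ with $d_{K_\theta}(\alpha)=d_{K_\theta}(\alpha_i).$

We may regard $J_1$ as a normal subgroup of $P(\theta)=M_\theta/X_\theta.$ Some $K_\theta$-invariant member of $\Irr(P(\theta))$ lies over $\alpha,$ and it is $K_\theta$-monomial by (3) and Proposition \ref{translate}. So by Lemma \ref{dlem}(5), every member of $d_{K_\theta}(\alpha_i)$ is a composition factor of $P(\theta)/J_1.$ Now $[M_\theta,K_\theta\cap N_{i+1}]\subseteq M_\theta\cap N_{i+1},$ and the image of the latter group in $P(\theta)$ is $J_1,$ because $N_{i+1}/N$ is a $p'$-group. Hence $K_\theta\cap N_{i+1}$ acts trivially on every member of $d_{K_\theta}(\alpha_i).$

By \eqref{pure} and \eqref{frattini}, the members of $d_K(\alpha_i)$ remain simple, non-trivial and distinct on restriction to $K_\theta.$ By Lemma \ref{dlem}(2), these restrictions are the members of $d_{K_\theta}(\alpha_i).$ So $K\cap N_{i+1}=(K_\theta\cap N_{i+1})(K\cap N)$ acts trivially on each of them, and \eqref{pure} holds for $i+1.$
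\end{proof}

\begin{proof}[Proof of Theorem B]
Let $G$ be a tame $M$-group of odd order. By induction, it suffices to show that each $N\nor G$ is a tame $M$-group. Let $M$ be a tame $p$-base of $G.$ For a normal subgroup $R$ of any group $H,$ we have $\OO_{q'}(R)=R\cap\OO_{q'}(H)$ and $\OO_{q',q}(R)=R\cap\OO_{q',q}(H).$ Hence $M\cap N$ is a tame $p$-base of $N.$

Let $J\gen{x_0}$ be a test subgroup for $M\cap N$ in $N,$ belonging to an element $c$ of $X\cap N,$ where $X=\OO_{p'}(M).$ Let $x\in\gen{x_0},$ and let $\alpha\in\Irr(J)$ be $x$-invariant. We may identify $J$ with the image of $C_{M\cap N}(c)$ in the $p$-group $J^+=C_M(c)/C_X(c).$ Then $J\nor J^+,$ and $x$ centralizes $J^+/J$ because $x\in N.$ Choose an $x$-invariant $\alpha^+\in\Irr(J^+)$ over $\alpha.$

By the Frattini argument, some element of $C_X(c)x$ normalizes a Sylow $p$-subgroup of $C_M(c).$ Together they generate a test subgroup for $M,$ which is an $M$-group by Theorem A. So by Lemma \ref{cyclic}, $\alpha^+$ is $x$-monomial. Since $J^+/J$ has only trivial composition factors for $\gen x,$ Lemma \ref{dlem}(1), (5) shows that $\alpha$ is $x$-monomial. Thus $J\gen{x_0}$ is an $M$-group by Lemma \ref{cyclic}, and $N$ is an $M$-group by Theorem A.
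\end{proof}

\end{document}
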